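# Higher order Laplacians on p.c.f. fractals without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Qiu proved that on fully symmetric p.c.f. fractals with $r_i\mu_i$ constant, $\Delta^n f$ is the uniform limit of iterated graph Laplacians of $f$. We remove both hypotheses. On every p.c.f. fractal with a regular harmonic structure, the powers of an explicit local correction of the graph Laplacian converge to the powers of $\Delta$ and characterize their domains up to the boundary. We also determine when no correction is needed. For nondegenerate structures, the uncorrected formula holds for all $n$ if and only if $r_i\mu_i$ is constant and the first graph satisfies a spectral decimation condition.

## 1. Introduction

### Setting

Let $K$ be a connected p.c.f. self-similar set with maps $F_i$ ($i\in S$), boundary $V_0$, and regular harmonic structure $(H,(r_i))$ with energy $\mathcal E$; see [Ki]. Thus $0<r_i<1$, and $H$ is a symmetric matrix on $V_0$ with nonnegative off-diagonal entries whose kernel is the constants.

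Write $K_w=F_wK$, $V_m=\bigcup_{|w|=m}F_wV_0$ and $V_*=\bigcup V_m$. The graph $\Gamma_m$ joins points of $V_m$ that lie in a common $m$-cell. The matrix $H_m$ on $V_m$ is the sum of the copies of $r_w^{-1}H$ placed on the sets $F_wV_0$, $|w|=m$.

Throughout, $\mu$ is an *elliptic* Borel probability measure: $\mu(V_*)=0$, and for some $\gamma>0$,
$$\mu(K_{wi})\ge\gamma\,\mu(K_w)\quad\text{for all } w,i.$$
This includes all self-similar measures and the Kusuoka measure on the Sierpinski gasket. Put $\rho_w=r_w\mu(K_w)$. Let $\Delta=\Delta_\mu$ be the Laplacian, and let $\mathcal D^n$ be the domain of $\Delta^n$ in $C(K)$, without boundary conditions.

Let $\psi^m_x$ be the function that is harmonic on each $m$-cell and equals $\delta_x$ on $V_m$. The renormalized graph Laplacian is
$$L_mu(x)=\frac{H_mu(x)}{a_m(x)}\quad(x\in V_m\setminus V_0),\qquad a_m(x)=\int\psi_x^m\,d\mu .$$
Its $n$-th power is defined on the set $V_m^n$ of vertices at distance at least $n$ from $V_0$ in $\Gamma_m$. We consider two properties, the first of which implies the second.

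* $(P_n)$: for every $f\in\mathcal D^n$, $\max_{V_m^n}|L_m^nf-\Delta^nf|\to0$.
* $(B_n)$: for every $f\in\mathcal D^n$, $L_m^nf$ stays bounded as $m\to\infty$ on each compact subset of $K\setminus V_0$.

### Previous results

Property $(P_1)$ and its converse are due to Kigami [Ki]. Strichartz [St] asked for a pointwise formula for $\Delta^n$.

The best answer I know of is due to Cao and Qiu [CQ1, Theorem 4.2 and Section 6]. They assume that $K$ is fully symmetric, that $\mu$ is self-similar, and that $r_i\mu_i$ is independent of $i$. They prove $(P_n)$ for all $n$. They also prove that uniform convergence $L_m^nf\to g$, with $f$ and $g$ continuous, implies $\Delta^nf=g$ on $K\setminus V_0$. They leave the extension to other fractals open.

For general p.c.f. sets with self-similar measures, they show that a rescaled stencil annihilating $\ker\Delta^n$ computes $\Delta^nf$ when $f$ is already known to lie in $\mathcal D^n$ [CQ1, Theorem 5.4]. No converse is given there. The graph-Laplacian descriptions of Sobolev spaces in [CQ2] concern smoothness below one power of $\Delta$.

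### New results

A *partition* is a finite set $\mathcal W$ of words such that each infinite word has exactly one prefix in $\mathcal W$. It is *$Q$-graded* if $\rho_w\le Q\rho_v$ whenever $w,v\in\mathcal W$ and $K_w\cap K_v\ne\emptyset$.

Arbitrarily fine graded partitions always exist: the minimal words with $\rho_w\le t$ form one, with $Q=(\gamma\min r_i)^{-1}$. Under the hypotheses of Cao and Qiu, $S^m$ is $1$-graded.

**Theorem 1.** Fix $n\ge1$ and $Q\ge1$. There are constants $k,C$ such that every $Q$-graded partition $\mathcal W$ has a linear operator $\Lambda_{\mathcal W}$, acting on functions on $X=\bigcup_{w\in\mathcal W}F_wV_k$, with the following properties for $1\le j\le n$.

1. $\Lambda_{\mathcal W}u(x)$ depends only on the values of $u$ in those cells $K_w$, $w\in\mathcal W$, that contain $x$.
2. For $f\in\mathcal D^j$,
$$\max_X|\Lambda_{\mathcal W}^jf-\Delta^jf|\le C\max_{w\in\mathcal W}\operatorname{osc}_{K_w}\Delta^jf .$$
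3. Let $f:V_*\to\mathbb R$ be arbitrary and $g\in C(K)$. Suppose $\max_X|\Lambda_{\mathcal W}^jf-g|\to0$ along a sequence of such partitions whose minimal word length tends to infinity. Then $f$ extends to an element of $\mathcal D^j$, and $\Delta^jf=g$ on all of $K$.

Thus a formula with stencils of bounded size holds without symmetry, without equal weights, and without self-similarity of $\mu$. Its converse includes the boundary, which the converse in [CQ1] does not, even on the Sierpinski gasket.

For the uncorrected operator, the converse of Cao and Qiu needs none of their hypotheses.

**Theorem 2.** Let $f\in C(K)$ and $g\in C(K\setminus V_0)$. If $L_m^nf\to g$ uniformly on compact subsets of $K\setminus V_0$, then $\Delta^nf=g$ on $K\setminus V_0$.

The direct statement $(P_n)$, in contrast, is restrictive. To study it we adopt the general framework of [CQ1]:

**(F)** $\mu$ is self-similar with weights $\mu_i$, and $V_0=\{q_i:i\in I\}$ with $I\subset S$ and $F_iq_i=q_i$.

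The *sides* of $x\in V_m$ at level $m$ are the pairs $(w,i)$ with $|w|=m$ and $F_wq_i=x$. Put $A_m=\operatorname{diag}(a_m(x))_{x\in V_m}$, and define
$$Z=\Big\{\eta\in\mathbb R^I:\sum_{\text{sides }(w,i)\text{ of }x}\mu_w\eta_i=0\ \text{ for all }m\text{ and }x\in V_m\setminus V_0\Big\},$$
$$\mathcal V=\mathbb RH\oplus\mathbb RA_0\oplus\{\operatorname{diag}\eta:\eta\in Z\}.$$
Let $\Phi_m(z)$ be the Schur complement of $H_m-zA_m$ onto $V_0$.

**Theorem 3.** Assume (F), and consider the following statements.

(a) $(P_n)$ holds for every $n$.

(b) $(B_n)$ holds for infinitely many $n$.

(c) $r_i\mu_i$ is independent of $i\in S$, and the rational function $\Phi_1(z)$ takes its values in $\mathcal V$.

Then (c)⇒(a)⇒(b). If the maps $h\mapsto h\circ F_i$, $i\in I$, are invertible on harmonic functions, all three are equivalent.

This nondegeneracy condition is part of the setting in which Strichartz posed his question. I do not prove (b)⇒(c) for general degenerate structures.

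Condition (c) is a finite check. By self-similarity and Vandermonde's determinant, $Z$ is determined by the equations with $x\in V_1\setminus V_0$ and $m\le\#I$. When $Z=0$, the condition on $\Phi_1$ reads $\Phi_1(z)=\kappa(z)(H-R(z)A_0)$. This is the classical spectral decimation identity [Sh, MT].

**Corollary 4.** Assume (F).

1. Suppose the homeomorphisms of $K$ preserving $V_0$, $\mathcal E$ and $\mu$ act doubly transitively on $V_0$. For each single $n\ge2$, both $(P_n)$ and $(B_n)$ are equivalent to constancy of $r_i\mu_i$. Nondegeneracy is not needed.
2. On the Sierpinski gasket with its three usual maps, the standard Laplacian is, up to a constant factor, the only one satisfying $(P_n)$ for all $n$.
3. There is a fractal with $\#V_0=2$ that satisfies $(P_n)$ for all $n$ and has no symmetry exchanging its boundary points.

## 2. Preliminaries

Norms are supremum norms. For functions $u_m$ on varying vertex sets, $u_m\to g$ means $\max|u_m-g|\to0$. We use the following standard facts [Ki, Chapters 1 and 3].

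The Dirichlet Green operator $G=G_\mu$ satisfies $-\Delta G=\mathrm{Id}$. It is integration with respect to $\mu$ against a continuous nonnegative kernel that does not depend on $\mu$. Put $\mathcal P_n=\mathcal P_n^\mu=\ker\Delta^n$ and $\mathcal P=\bigcup_n\mathcal P_n$. The values $\Delta^sp|_{V_0}$, $s<n$, are free coordinates on $\mathcal P_n$.

The measure $\mu^w=\mu(F_w\,\cdot)/\mu(K_w)$ is elliptic with the same $\gamma$, and
$$\Delta_{\mu^w}(f\circ F_w)=\rho_w(\Delta f)\circ F_w .$$
The graph Laplacians scale in the same way at the interior vertices of a cell.

With $\psi_q=\psi_q^0$, the normal derivative is
$$\partial f(q)=-Hf(q)+\int\psi_q\Delta f\,d\mu. \tag{2.1}$$
A function that is in the domain of $\Delta$ on each $m$-cell belongs to $\mathcal D^1$ exactly when it and its Laplacian are continuous and, at each $x\in V_m\setminus V_0$, the *matching condition* $\sum_{F_wq=x}r_w^{-1}\partial(f\circ F_w)(q)=0$ holds.

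Now let $\mathcal U$ be any partition and $X=\bigcup_{v\in\mathcal U}F_vV_0$. Define $\psi_x$, $a(x)$ and $L$ as for $S^m$, and put
$$Tg(x)=a(x)^{-1}\int\psi_xg\,d\mu .$$
Testing the weak definition of $\Delta$ against $\psi_x$ gives
$$Lf=T\Delta f\quad\text{on }X\setminus V_0. \tag{2.2}$$
The kernel of $L$ consists of the restrictions of harmonic functions. Let $G_X$ be the inverse of $-L$ with zero values on $V_0$. It preserves positivity, so (2.2) gives
$$G_XTg=Gg|_X,\qquad\|G_X\|\le\|G1\|. \tag{2.3}$$
For $X=V_m$ we write $T_m,G_m$. By (2.3), $u_m\to g\in C(K)$ implies $G_mu_m\to Gg$. Also, $\sum_xa_m(x)\delta_x\to\mu$ weakly.

Each $\psi_q$ is at least $1/2$ on some fixed cell. Ellipticity therefore gives $a(x)\ge c\sum_{v:\,x\in K_v}\mu(K_v)$, and hence
$$\sum_y|L(x,y)|\le C\big/\min\{\rho_v:v\in\mathcal U,\ x\in K_v\}. \tag{2.4}$$

## 3. Proof of Theorem 1

By (2.2), $L$ computes an average of $\Delta f$. We undo this averaging to high order, as compact difference schemes of Numerov type do on the line. The correction is designed to have a local inverse.

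**Lemma 5.** For fixed $n$ and $\gamma$, the functions $p\in\mathcal P_n^\nu$ with $\|p\|\le1$, where $\nu$ ranges over all $\gamma$-elliptic measures, are equicontinuous.

*Proof.* For $n=1$ the space is finite dimensional and independent of $\nu$. Let $n\ge2$ and $g=\Delta_\nu p$. By induction there is an $l$, independent of $p$ and $\nu$, such that on some $l$-cell $K_v$ the function $g$ has constant sign and $|g|\ge\|g\|/2$. For $x\in F_v(V_1\setminus V_0)$,
$$c\|g\|\le\Big|\int\psi_x^{l+1}g\,d\nu\Big|=|H_{l+1}p(x)|\le C.$$
Thus $p=h-G_\nu g$ with $h$ harmonic, $\|h\|\le1$, and $g$ uniformly bounded. Uniform continuity of the Green kernel finishes the proof. ∎

**Construction.** By Lemma 5, there is a set $Y=V_{k_0}\setminus V_0$ such that $\|p\|\le2\max_Y|p|$ for all such $\nu$ and all $p\in\mathcal P_n^\nu$. Let $\Pi^\nu:\mathbb R^Y\to\mathcal P_n^\nu$ be the least squares fit. It reproduces $\mathcal P_n^\nu$ and has norm at most $2\sqrt{\#Y}$. Using Lemma 5 again, choose $k\ge k_0$, independent of $\nu$, so that $\Pi^\nu u$ oscillates by at most $\|u\|/2$ on every $k$-cell.

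Let $X,\psi_x,a,L,T$ belong to the partition $\{wv:w\in\mathcal W,\ |v|=k\}$. For $w\in\mathcal W$, define a function on $K_w$ by
$$\Pi_wu=\big(\Pi^{\mu^w}(u\circ F_w|_Y)\big)\circ F_w^{-1}.$$
On functions on $X\setminus V_0$, set $B=\mathrm{Id}+E$, where
$$Eu(x)=\frac1{a(x)}\sum_{w\in\mathcal W:\,x\in K_w}\int_{K_w}\psi_x\,\big(\Pi_wu-\Pi_wu(x)\big)\,d\mu .$$
The choice of $k$ gives $\|E\|\le1/2$, so $\|B^{-1}\|\le2$. Define
$$\Lambda u=B^{-1}Lu\ \text{ on }X\setminus V_0,\qquad \Lambda u(q)=\Pi_w(B^{-1}Lu)(q)\ \text{ for }q\in V_0,$$
where $w\in\mathcal W$ is a fixed word with $q\in K_w$.

**Part 1.** The value $Eu(x)$ uses only the sets $F_wY$ with $x\in K_w$. Points of $F_wY$ lie in no other cell of $\mathcal W$. Hence $E^su(x)$ uses only those same sets for every $s\ge1$. Locality follows from $B^{-1}=\sum_s(-E)^s$.

**Part 2.** For $g\in C(K)$ and $x\in X\setminus V_0$,
$$(T-B)g(x)=\frac1{a(x)}\sum_{w:\,x\in K_w}\int_{K_w}\psi_x\big[(g-\Pi_wg)-(g-\Pi_wg)(x)\big]\,d\mu. \tag{3.1}$$
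Let $f\in\mathcal D^j$, $g=\Delta f$ and $\omega=\max_w\operatorname{osc}_{K_w}\Delta^jf$. With $\nu=\mu^w$, the function $\Delta_\nu^{j-1}(g\circ F_w)$ is a constant plus a function $e$ with $\|e\|\le\rho_w^{j-1}\omega$. Consequently
$$g\circ F_w-(-G_\nu)^{j-1}e\in\mathcal P^\nu_j\subset\mathcal P^\nu_n .$$
It follows that
$$\|g-\Pi_wg\|_{K_w}\le C\rho_w^{j-1}\omega. \tag{3.2}$$

Put $\tau(x)=\max\{\rho_w:w\in\mathcal W,\ x\in K_w\}$ and $\|u\|_s=\max_X|u|/\tau^s$. On each $K_w$, $\tau$ varies by a factor of at most $Q$. Locality and (2.4) give
$$\|\Lambda u\|_{s-1}\le C\|u\|_s\qquad(1\le s\le n).$$
On $X\setminus V_0$ we have $\Lambda f-g=B^{-1}(T-B)g$. At $q\in V_0$ we have
$$(\Lambda f-g)(q)=\Pi_w(\Lambda f-g)(q)+(\Pi_wg-g)(q).$$
So (3.1), (3.2) and locality give $\|\Lambda f-\Delta f\|_{j-1}\le C\omega$.

Applied to $\Delta^sf\in\mathcal D^{j-s}$, this estimate reads $\|(\Lambda-\Delta)\Delta^sf\|_{j-1-s}\le C\omega$. Hence every term on the right of
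$$\Lambda^jf-\Delta^jf=\sum_{s=0}^{j-1}\Lambda^{j-1-s}(\Lambda-\Delta)\Delta^sf$$
is bounded by $C\omega$.

**Part 3.** Put $\widehat G=G_XB$. These operators are uniformly bounded, and $\widehat Gg-Gg=G_X(B-T)g$ by (2.3). By (3.1), $\widehat Gp=Gp$ on $X$ for $p\in\mathcal P_n$. By (3.2) with $j=1$, $u\to g\in C(K)$ implies $\widehat Gu\to Gg$ along our sequence of partitions.

For every $u$, the function $u+\widehat G\Lambda u=u+G_XLu$ is the restriction of a harmonic function. Therefore
$$f-(-\widehat G)^j\Lambda^jf=\sum_{s=0}^{j-1}(-\widehat G)^s\big(\Lambda^sf+\widehat G\Lambda^{s+1}f\big)$$
is the restriction to $X$ of some $p_{\mathcal W}\in\mathcal P_j$. By hypothesis, $p_{\mathcal W}\to f-(-G)^jg$ at each point of $V_*$. Convergence on $Y$ implies that $p_{\mathcal W}$ converges in $\mathcal P_j$ to some $p$. Thus $f=(-G)^jg+p$ on $V_*$. ∎

## 4. Proof of Theorem 2

**Lemma 6.** Suppose the functions $u_m^0,\dots,u_m^n$ on $V_m$ satisfy $L_mu_m^s=u_m^{s+1}$ on $V_m\setminus V_0$ for $s<n$.

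1. If $u_m^0$ and $u_m^n$ are bounded uniformly in $m$, then so are all the $u_m^s$.
2. If $u_m^0\to f$ and $u_m^n\to g$ with $f,g\in C(K)$, then $f\in\mathcal D^n$ and $u_m^s\to\Delta^sf$ for all $s\le n$.

*Proof.* We have $u_m^s=h_m^s-G_mu_m^{s+1}$, where $h_m^s$ is harmonic with the boundary values of $u_m^s$. Suppose that all the $u_m^s$ are bounded and that $u_m^n$ converges to a continuous function. Pass to a subsequence on which the $h_m^s$ converge. Downward induction on $s$ gives $u_m^s\to v_s\in C(K)$ with $\Delta v_s=v_{s+1}$.

If part 1 failed, we could divide by $\max_s\|u_m^s\|$ along a subsequence on which this tends to infinity. The preceding argument would give $v_0=0$, hence $v_s=0$ for all $s$, contradicting the normalization.

For part 2, apply part 1 and the same argument to an arbitrary subsequence. It gives $v_0=f$, so $v_s=\Delta^sf$. ∎

Let $K_w$ be a cell disjoint from $V_0$. For large $m$, Lemma 6 applies, with the measure $\mu^w$, to $u_m^s=\rho_w^s(L^s_{m+|w|}f)\circ F_w$.

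Under the hypotheses of Theorem 2, we obtain continuous functions $v_0=f,\dots,v_n=g$ on $K\setminus V_0$. They satisfy $L_m^sf\to v_s$ locally uniformly, and $\Delta v_s=v_{s+1}$ on each such cell.

Let $x\in V_l\setminus V_0$, with $l$ so large that the $l$-cells at $x$ avoid $V_0$. Summation by parts gives, for large $m$,
$$H_l(L_m^sf)(x)=\sum_{y\in V_m}a_m(y)\,\psi_x^l(y)\,L_m^{s+1}f(y).$$
In the limit, $H_lv_s(x)=\int\psi_x^lv_{s+1}\,d\mu$. By (2.1) this is the matching condition at $x$. Theorem 2 follows. ∎

Applying part 1 of Lemma 6 on the same cells gives a fact needed below:
$$\text{under }(B_n),\ L_m^sf\text{ is locally bounded on }K\setminus V_0\text{ for }f\in\mathcal D^n,\ s\le n. \tag{4.1}$$

## 5. Theorem 3: sufficiency

From now on assume (F). We index matrices on $V_0$ by $I$ and write $\alpha_i=a_0(q_i)$.

Points of a p.c.f. set have finitely many addresses. If $\sigma$ is an address of $q_i$, so is $i^k\sigma$ for every $k$, so the only address of $q_i$ is $iii\cdots$. Thus $q_i$ lies in just one $m$-cell, and the sides $(w,i)$ of a vertex at level $l$ become $(wi^k,i)$ at level $l+k$.

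Define symmetric matrices $M_s$ and a formal power series $D$ by
$$M_s(i,j)=\int\psi_{q_i}(-G)^{s-1}\psi_{q_j}\,d\mu,\qquad D(\lambda)=H-\sum_{s\ge1}\lambda^sM_s .$$
Power series in $\Delta$ act on $\mathcal P$ as finite sums. Each $p\in\mathcal P$ equals $\sum_s\sum_q\Delta^sp(q)(-G)^s\psi_q$, so (2.1) gives
$$-\partial p=Hp-\sum_{s\ge1}M_s(\Delta^sp|_{V_0})=:D(\Delta)p. \tag{5.1}$$

**Lemma 7.** Suppose $r_i\mu_i=\rho$ for all $i\in S$. Then $\Phi_1$ takes values in $\mathcal V$ if and only if $D\in\mathcal V[[\lambda]]$.

*Proof.* The solution of $L_mu=\lambda u$ with boundary values $\delta_{q_j}$ is $\sum_s(-\lambda G_m)^s\psi_{q_j}$. Pairing $(H_m-\lambda A_m)u$ with $\psi_{q_i}$ gives
$$\Phi_m(\lambda)_{ij}=H_{ij}-\sum_{s\ge1}\lambda^s\sum_{x\in V_m}a_m(x)\,\psi_{q_i}(x)\,\big((-G_m)^{s-1}\psi_{q_j}\big)(x).$$
Hence $\Phi_m\to D$ coefficientwise.

For a matrix series $N$ with $N(0)=H$, place $r_i^{-1}N$ on each $F_iV_0$, $i\in S$, and add these matrices. Let $\mathcal RN$ be the Schur complement of the sum onto $V_0$. Since $\mu_i=\rho/r_i$, we have $\Phi_{m+1}(\lambda)=\mathcal R[\Phi_m(\rho\lambda)]$. In the limit, $D(\lambda)=\mathcal R[D(\rho\lambda)]$.

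Every $N\in\mathcal V[[\lambda]]$ with $N(0)=H$ has the form
$$N=\kappa\,(H-\varphi A_0-\operatorname{diag}\eta),$$
where $\kappa,\varphi$ are scalar series, $\eta\in Z[[\lambda]]$, $\kappa(0)=1$, $\varphi(0)=0$ and $\eta(0)=0$. The $\eta$ terms cancel on $V_1\setminus V_0$, so
$$\mathcal RN=\kappa\,\big(\Phi_1(\varphi/\rho)-\rho^{-1}\operatorname{diag}(\mu_i\eta_i)\big).$$
The space $Z$ is invariant under $\eta\mapsto(\mu_i\eta_i)_i$. Therefore $\mathcal RN\in\mathcal V[[\lambda]]$ if and only if $\Phi_1(\varphi/\rho)\in\mathcal V[[\lambda]]$.

If $\Phi_1$ takes values in $\mathcal V$, induction gives $\Phi_m\in\mathcal V[[\lambda]]$ for all $m$, and so $D\in\mathcal V[[\lambda]]$.

Conversely, suppose $D\in\mathcal V[[\lambda]]$. Then $\mathcal R[D(\rho\lambda)]=D(\lambda)$ gives $\Phi_1(\varphi(\rho\lambda)/\rho)\in\mathcal V[[\lambda]]$, where $\varphi,\eta$ belong to $D$. The row sums of $M_1$ are the $\alpha_i$, so $\alpha=\varphi'(0)\alpha+\eta'(0)$. Since $\alpha\notin Z$, we get $\varphi'(0)=1$. Thus $\varphi(\rho\lambda)/\rho$ is invertible under composition. All Taylor coefficients of the rational function $\Phi_1$ therefore lie in $\mathcal V$. ∎

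Suppose now that $r_i\mu_i=\rho$ for all $i$, and that
$$D(\lambda)=\kappa(\lambda)\big(H-\operatorname{diag}\varepsilon_i(\lambda)\big),\qquad\kappa(0)=1, \tag{5.2}$$
for scalar series $\kappa,\varepsilon_i$. Taking row sums shows $\varepsilon_i=\alpha_i\lambda+O(\lambda^2)$. Applying (5.1) to $\kappa(\Delta)^{-1}p$ gives
$$Hp(q_i)=\varepsilon_i(\Delta)p(q_i)-\partial\big(\kappa(\Delta)^{-1}p\big)(q_i),\qquad p\in\mathcal P. \tag{5.3}$$

Any $f\in\mathcal D^n$ can be written as $p+(-G)^ne$, with $\Delta^np$ constant and $\|e\|\le\operatorname{osc}\Delta^nf$. So (5.3) holds for $f$ with error $O(\operatorname{osc}\Delta^nf)$, if we truncate $\varepsilon_i$ after degree $n$ and $\kappa^{-1}$ after degree $n-1$.

Apply this to $f\circ F_w$, multiply by $r_w^{-1}=\mu_w\rho^{-m}$, and sum over the sides of $x\in V_m\setminus V_0$. The normal derivatives cancel by the matching conditions. Writing $\omega_m=\max_{|w|=m}\operatorname{osc}_{K_w}\Delta^nf$, we obtain, uniformly in $m$ and $x$,
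$$L_mf(x)=\sum_{s=1}^nb_s(m,x)\,\rho^{m(s-1)}\Delta^sf(x)+O(\rho^{m(n-1)}\omega_m), \tag{5.4}$$
where
$$\sum_{s\ge1}b_s(m,x)\lambda^s=\frac{\sum_{(w,i)}\mu_w\,\varepsilon_i(\lambda)}{\sum_{(w,i)}\mu_w\,\alpha_i},\qquad b_1=1. \tag{5.5}$$
This extends [CQ1, Lemmas 4.3 and 6.3]. By the definition of $Z$,
$$D\in\mathcal V[[\lambda]]\iff\text{(5.2) holds and each }b_s(m,x)\text{ is independent of }(m,x). \tag{5.6}$$

*Proof of (c)⇒(a).* By Lemma 7 and (5.6), formula (5.4) holds with constants $b_s$. By (2.4), the operators $\mathcal L_m=\rho^mL_m$ are uniformly bounded.

We show by induction on $n$ that $L_m^nf=\Delta^nf+O(\omega_m)$ on $V_m^n$. The case $n=0$ is trivial. Applying $L_m^{n-1}$ to (5.4), and then the induction hypothesis to $\Delta^sf\in\mathcal D^{n-s}$, gives
$$L_m^nf=\sum_{s=1}^nb_s\mathcal L_m^{s-1}L_m^{n-s}\Delta^sf+O(\omega_m)=\sum_{s=1}^nb_s\mathcal L_m^{s-1}\Delta^nf+O(\omega_m).$$
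Since $\mathcal L_m\Delta^nf=O(\omega_m)$ and $b_1=1$, the claim follows. ∎

## 6. Theorem 3: necessity

We derive from (b), in turn, the form (5.2), the constancy of $r_i\mu_i$, and the constancy of the $b_s$.

A *junction* is a vertex with at least two sides. Junctions lie outside $V_0$. By the definition of the post-critical set, every $i\in I$ occurs in a side $(w,i)$ of some junction.

### 6.1. Test functions

The next lemma uses the splines of Strichartz and Usher [SU].

**Lemma 8.** Let $x\in V_l\setminus V_0$, and let $p_w\in\mathcal P$ be given for each side $(w,i)$ of $x$. Suppose that the functions $p_w\circ F_w^{-1}$ and all their iterated Laplacians satisfy the continuity and matching conditions at $x$. Then for each $n$ there is $f\in\mathcal D^n$ with $f\circ F_w=p_w$ on $K_i$ for every side $(w,i)$.

*Proof.* The data $\Delta^sp,\ \partial\Delta^sp$ on $V_0$, for $s<n$, can be prescribed freely for $p\in\mathcal P_{2n}$. Indeed, zero data give $\int(\Delta^np)^2\,d\mu=0$ by the Gauss–Green formula, hence $p=0$, and the dimensions agree.

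Define $f$ on the cells $K_{wi}$ as required. On every other $(l+1)$-cell use such an interpolant. Give it the data of $p_w\circ F_w^{-1}$ at points of the sets $F_w(V_1\setminus V_0)$, and zero data at all other vertices. All continuity and matching conditions for $f,\dots,\Delta^{n-1}f$ then hold. Carrying this out with $n+1$ in place of $n$ makes $\Delta^nf$ continuous as well. ∎

### 6.2. The form of $D$

**Lemma 9.** Assume $(B_n)$. Let $(v,j)$ be a side of $x\in V_l\setminus V_0$, and let $f\in\mathcal D^n$ vanish on $K_v$. Then $L_mf(x)=O(\rho_j^{m(n-1)})$.

*Proof.* Choose $N$ so that distinct points of $V_0$ are at distance greater than $n+1$ in $\Gamma_N$. Let $\mathcal N$ be the space of functions on $V_N$ that vanish at the points of $V_0\setminus\{q_j\}$ and at their neighbours.

The operator $L_N$ is injective on $\mathcal N$. Indeed, if $u\in\mathcal N$ and $L_Nu=0$, then $H_Nu$ vanishes off $q_j$. It also vanishes at $q_j$, because its values sum to zero. So $u$ is constant, and therefore zero. Consequently $\|u\|\le C\|L_Nu\|$ on $\mathcal N$.

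For large $k$ put $F=F_vF_j^k$, $m=l+k+N$, and $u_s=(L_m^sf)\circ F$ on $V_N$ for $s\le n$. In $\Gamma_m$, the set $FV_N$ is at distance greater than $n$ from $V_0$ and from $F_vV_0\setminus\{x\}$. Thus a path of length at most $n$ starting in $FV_N$ can leave $K_v$ only through $x$. To reach $x$, it must run inside $FK$ from its starting point or from a point of $FV_0\setminus\{x\}$. By the choice of $N$, it follows that $u_s\in\mathcal N$.

Since $L_Nu_s=\rho_v\rho_j^ku_{s+1}$ on $V_N\setminus V_0$, we obtain
$$|L_mf(x)|\le\|u_1\|\le(C\rho_j^k)^{n-1}\|u_n\|.$$
By $(B_n)$, $\|u_n\|$ is bounded as $k\to\infty$. ∎

**Lemma 10.** Statement (b) and nondegeneracy imply (5.2).

*Proof.* Fix $i\in I$. We first claim that for $p\in\mathcal P$,
$$\Delta^sp(q_i)=\partial\Delta^sp(q_i)=0\text{ for all }s\quad\Longrightarrow\quad Hp(q_i)=0. \tag{6.1}$$
Take a junction $x\in V_l$ with a side $(w,i)$. Apply Lemma 8 with $p$ on this side and $0$ on the others. For $k\ge1$,
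$$\sigma_k:=H(p\circ F_i^k)(q_i)=r_wr_i^k\,a_{l+k}(x)\,L_{l+k}f(x).$$
Lemma 9 applies for infinitely many $n$, so $\sigma_k$ decays faster than every exponential.

By nondegeneracy, $p\mapsto p\circ F_i$ is injective on each $\mathcal P_d$: consider the last nonzero $\Delta^sp$, which is harmonic. By Cayley–Hamilton, $(\sigma_k)_{k\ge0}$ satisfies a linear recurrence with an invertible companion matrix. Such a sequence decays superexponentially only if it is zero. This proves (6.1).

Let $j,j'\ne i$, and consider the vector series
$$u(\lambda)=D_{ij'}(\lambda)\delta_{q_j}-D_{ij}(\lambda)\delta_{q_{j'}}=\sum_su_s\lambda^s .$$
Both $u$ and $Du$ vanish at $q_i$. Given $d\ge0$, define $p\in\mathcal P_{d+1}$ by $\Delta^sp|_{V_0}=u_{d-s}$. By (5.1), $-\partial\Delta^sp$ is the coefficient of $\lambda^{d-s}$ in $Du$. So (6.1) gives $Hu_d(q_i)=0$. Since $d$ is arbitrary,
$$H_{ij}D_{ij'}=H_{ij'}D_{ij}.$$
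Choosing $j'$ with $H_{ij'}>0$, we get a series $\kappa_i$ with $D_{ij}=\kappa_iH_{ij}$ for all $j\ne i$. As $D$ is symmetric and the graph $\{H_{ij}>0\}$ is connected, $\kappa_i$ is independent of $i$. ∎

### 6.3. Equality of the weights

The following lemma does not use nondegeneracy. Its hypothesis on $M_1$ follows from (5.2).

**Lemma 11.** Suppose $M_1(i,j)=cH_{ij}$ for all $i\ne j$, and $(B_n)$ holds for some $n\ge2$. Then $\rho_i=r_i\mu_i$ is independent of $i\in S$.

*Proof.* We have $c>0$, because $\int\psi_q(1-\psi_q)\,d\mu>0$. Put $e_m[g]=T_mg-g$ on $V_m$. If $g$ is harmonic on each $m$-cell at $x\in V_m$, then
$$a_m(x)\,e_m[g](x)=c\sum_{\text{sides }(w,i)}\mu_w\,H(g\circ F_w)(q_i). \tag{6.2}$$

*Step 1: harmonic functions with exact scaling.* For harmonic $h$,
$$\operatorname{osc}_{K_w}h\le Cr_w\|h\|. \tag{6.3}$$
To see this, sum $H_mh$ over a superlevel set of $h$. This bounds the current through any edge by $\sum_q|Hh(q)|$. Connectedness of the graph $\{H_{ij}>0\}$ and the maximum principle then give (6.3).

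On harmonic functions vanishing at $q_i$, the map $h\mapsto r_i^{-1}h\circ F_i$ is therefore power bounded. It also preserves $Hh(q_i)$. A limit of Cesàro means yields a harmonic $h_i$ with
$$h_i(q_i)=0,\qquad Hh_i(q_i)=1,\qquad h_i\circ F_i=r_ih_i .$$

*Step 2: the error of $h_i$ is constant.* Let $x\in V_l$ be a junction, and attach to its sides numbers $t_w$ with $\sum t_w=0$. For each side $(w,i)$ choose $p_w$ with
$$\Delta p_w=\rho_wt_wr_wh_i,\qquad p_w(q_i)=\partial p_w(q_i)=0 .$$
The last two conditions are arranged by adding a constant and a multiple of $h_i$. Let $f$ be given by Lemma 8, and put $g=\Delta f$. Near $x$, the function $g$ is harmonic and $L_mf=g+e_m[g]$. So $L_me_m[g]=L_m^2f$ near $x$, and this is bounded by (4.1).

Choose $m_1$ so that harmonic functions are determined by their values on $V_{m_1}\setminus V_0$. Fix $m\ge m_1$ and a side $(w,i)$. For large $k$, define on $V_m$
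$$v_k=(r_wr_i^k)^{-1}\,e_{l+k+m}[g]\circ F_wF_i^k .$$
On $V_m\setminus V_0$ we have $v_k=t_we_m[h_i]$ and $L_mv_k=O(\mu_i^k)$. By (2.3), $v_k$ is within $O(\mu_i^k)$ of a harmonic function on all of $V_m$.

Take $t_w=1$ and let $k\to\infty$. It follows that $e_m[h_i]$ agrees on $V_m\setminus V_0$ with a harmonic function $g_m$. Scaling gives $g_{m+k}\circ F_i^k=r_i^kg_m$. Also $\|g_m\|\to0$, because $e_m[h_i]\to0$. By (6.3), $\operatorname{osc}g_m\le C\|g_{m+k}\|\to0$ as $k\to\infty$. Hence for each $i\in I$ there is a constant $\xi_i$ with
$$e_m[h_i]=\xi_ir_i^m\quad\text{on }V_m\setminus V_0,\qquad m\ge m_1. \tag{6.4}$$
For general $t_w$, the harmonic function approximating $v_k$ is therefore $t_w\xi_ir_i^m+O(\mu_i^k)$. Evaluating at $q_i$ gives, for every side $(w,i)$,
$$e_{l+k}[g](x)=t_wr_w\xi_ir_i^k+O(\rho_i^k). \tag{6.5}$$

*Step 3: comparison of two sides.* Take distinct sides $(v,j)$ and $(w,i)$ of $x$. Set $t_v=1$, $t_w=-1$, and all other $t$'s equal to zero. Combine (6.2) with (6.5) for the side $(v,j)$. Since $a_{l+k}(x)\to0$,
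$$c\,(\rho_v\rho_j^k-\rho_w\rho_i^k)=r_v\xi_j\sum_{\text{sides }(w',i')}\alpha_{i'}\mu_{w'}(r_j\mu_{i'})^k+o(\rho_j^k). \tag{6.6}$$
The two exponential sums in (6.6) must have equal coefficients at every base that is at least $\rho_j$. If $\rho_i>\rho_j$, the left side has coefficients of both signs at such bases, and the right side does not. So $\rho_i\le\rho_j$. Exchanging the two sides gives $\rho_i=\rho_j$.

If moreover $\xi_j=0$, then (6.6) gives $\rho_v=\rho_w$. Thus, if $\xi_j=0$ for one side $(v,j)$ of $x$, then $x$ is *balanced*: for each $k\ge0$, the number $\rho_w\rho_i^k$ is the same for all its sides $(w,i)$.

*Step 4: all $\xi_i$ vanish.* Choose $j\in I$ with $r_j$ maximal. Since $\sum_y\psi_y^m=1$ and $h_j=\sum_yh_j(y)\psi_y^m$,
$$\sum_{y\in V_m}a_m(y)\,e_m[h_j](y)=0 .$$
By (6.2), the term at $q_i$ is $c\rho_i^mHh_j(q_i)=o(r_j^m)$. By (6.4), the terms off $V_0$ sum to $\xi_jr_j^m(1-o(1))$. Hence $\xi_j=0$, so a balanced junction $x$ exists.

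At this $x$, the right side of (6.2) for a harmonic function $h$ is a multiple of $H_mh(x)=0$. So (6.4) gives $\xi_i=0$ for every $i\in I$, and every junction is balanced. At level $1$, this says that $\rho_a=\rho_b$ whenever $K_a\cap K_b\ne\emptyset$. Connectedness of $K$ finishes the proof. ∎

### 6.4. Proof of (b)⇒(c)

By Lemmas 10 and 11, $r_i\mu_i=\rho$ for all $i$, and (5.2) holds. By (5.6) and Lemma 7, it remains to show that each $b_j$ is constant. By (5.5), each $b_j$ is bounded and satisfies $b_j(m+|w|,F_wx)=b_j(m,x)$.

We know that $b_1=1$. Suppose $b_1,\dots,b_{j-1}$ are constant. On $V_m^{s+1}$ define $u_m^s=\mathcal L_m^s\,b_j(m,\cdot)$. For each $s$ these functions are uniformly bounded, and
$$u^s_{m+|w|}(F_wx)=u_m^s(x). \tag{6.7}$$

Choose $n>j$ for which $(B_n)$ holds, and choose $p$ with $\Delta^jp=1$. By (5.4), which has no error term for this $p$,
$$L_mp=p_m+\rho^{m(j-1)}b_j(m,\cdot)\qquad\text{with }p_m\in\mathcal P_j .$$
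On $\mathcal P_j$, the operator $L_m$ acts as a polynomial in $\Delta$ without constant term. Hence $L_m^{n-1}p_m=0$, and
$$u_m^{n-1}=\rho^{m(n-j)}L_m^np .$$
Fix a cell $K_v$ disjoint from $V_0$. The right side tends to zero on $K_v$ by $(B_n)$. By (6.7), $u_m^{n-1}=0$ for all $m$.

Now suppose that $u_m^{s+1}$ equals one constant $\theta$ for all $m$. For large $m$, the function $U_m=u^s_{m+|v|}\circ F_v$ is defined on all of $V_m$ and satisfies $L_mU_m=\theta\rho^{-m}$. Thus
$$U_m=g_m-\theta\rho^{-m}G1,$$
where $g_m$ is harmonic with the boundary values of $U_m$. Both $U_m$ and $g_m$ are uniformly bounded, so $\theta=0$.

Let $g$ be a subsequential uniform limit of the $g_m$. For $x\in V_l^{s+1}$, (6.7) gives $g_m(F_wx)=u_l^s(x)$ for every word $w$ of length $m-l$. These points become dense in $K$, so $g\equiv u_l^s(x)$. Therefore $u_l^s(x)$ is independent of $l$ and $x$.

Downward induction on $s$ shows that $b_j=u^0$ is constant. This completes the proof of Theorem 3. ∎

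## 7. Proof of Corollary 4

**Part 1.** By double transitivity, $A_0$ is a multiple of the identity, and $H$ and all the $M_s$ have constant diagonal and constant off-diagonal entries. Hence $D\in\mathcal V[[\lambda]]$, and the hypothesis of Lemma 11 on $M_1$ holds.

If $r_i\mu_i$ is constant, Lemma 7 and Theorem 3 give $(P_n)$; this recovers the result of Cao and Qiu. Otherwise Lemma 11 shows that $(B_n)$ fails for every $n\ge2$.

For example, take the level 3 gasket with its standard energy, and give the corner cells and the middle cells different weights. Then $L_m^2f$ is unbounded for some $f\in\mathcal D^2$. The partitions $S^m$ are nevertheless uniformly graded, because $\rho_i$ is constant on $I$. So Theorem 1 repairs the formula on the same vertex sets $V_m$.

**Part 2.** The standard Laplacian satisfies every $(P_n)$ by part 1. Conversely, consider any regular harmonic structure and self-similar measure on the gasket. Write $x_{ij}=F_iq_j=F_jq_i$.

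All off-diagonal entries of $H$ are positive. Indeed, at most one pair can have zero conductance. If $H_{01}=0$, then the path $q_0,x_{02},x_{01},x_{12},q_1$ has positive conductances. The Schur complement $H$ of $H_1$ would then have $H_{01}>0$, a contradiction.

The structure is also nondegenerate. Suppose a harmonic $h$ vanishes on $F_0V_0$. The equations at $x_{01}$ and $x_{02}$ make $h(q_1)$ and $h(q_2)$ negative multiples of $h(x_{12})$. The equation at $x_{12}$ then forces $h=0$. The other two maps are treated in the same way.

So if $(P_n)$ holds for all $n$, then (c) holds. The three equations $\mu_i\eta_j+\mu_j\eta_i=0$ give $Z=0$. As $z\to\infty$,
$$\Phi_1(z)=-z\operatorname{diag}(\mu_i\alpha_i)+\operatorname{diag}(r_i^{-1}H_{ii})+z^{-1}J+O(z^{-2}),$$
where
$$J_{ij}=\frac{H_{ij}^2}{r_ir_j(\mu_i\alpha_j+\mu_j\alpha_i)}\qquad(i\ne j).$$
Each coefficient lies in $\mathbb RH\oplus\mathbb RA_0$.

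The first coefficient forces the $\mu_i$ to be equal, and hence the $r_i$ too. The second gives $H_{ii}=-\theta\alpha_i$. The third gives $H_{ij}=\theta'(\alpha_i+\alpha_j)$ for $i\ne j$. Here $\theta,\theta'>0$ are constants.

The rows of $H$ sum to zero and $\sum\alpha_i=1$, so $\theta\alpha_i=\theta'(1+\alpha_i)$. Thus the $\alpha_i$ are equal, and $H$ is a multiple of the standard matrix.

**Part 3.** Replace a directed edge from $q_0$ to $q_1$ by the six directed edges
$$q_0\to x\to y\to q_1,\qquad x\to u\to v\to x,$$
each one third as long. Iterate, and complete in the path metric. The result is a p.c.f. set with $V_0=\{q_0,q_1\}$ and a harmonic structure with all $r_i=1/3$. Take all $\mu_i=1/6$.

At every level, each interior vertex has equal in-degree and out-degree. Hence $(1,-1)\in Z$, and $\mathcal V$ contains every symmetric $2\times2$ matrix. So (c) holds, and with it every $(P_n)$.

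Integrating $\psi_{q_1}$ over the six cells gives $\alpha_1=(\alpha_1+2)/6$. Thus $\alpha_1=2/5$ and $\alpha_0=3/5$, so no symmetry of $(\mathcal E,\mu)$ exchanges $q_0$ and $q_1$. ∎
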